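# Discriminants and centers of smash products by non-semisimple Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis, Won and Yee computed the discriminant of the smash product of a quantum plane or quantum Weyl algebra with a Taft algebra. We give a formula for every finite-dimensional Hopf algebra $H$ and every $H$-module algebra $A$ that is free of finite rank over a central subalgebra of invariants. If $A\#H$ is prime, or if $H$ has the Chevalley property, the discriminant is $\det(\operatorname{tr}(\Lambda\cdot(z_iz_j)))^{\dim H}$, where $\Lambda$ is an integral and $(z_i)$ is a basis of $A$. We evaluate this for small quantum Borel algebras acting on quantum matrices of any size. We also extend the center criterion of Gaddis, Won and Yee to bosonizations of Nichols algebras, prove a converse, and answer both questions in their paper.

## 1. Introduction

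The field $\Bbbk$ is algebraically closed of characteristic zero. Let $H$ be a Hopf algebra of finite dimension $m$, with antipode $S$ and nonzero left integral $\Lambda$. Let $A$ be a left $H$-module algebra that is free, with basis $z_1,\dots,z_r$, over a subalgebra $C\subseteq Z(A)\cap A^H$. Write $\operatorname{tr}(a)$ for the trace over $C$ of left multiplication by $a$. The discriminant $d(A/C)=\det(\operatorname{tr}(z_iz_j))$ is defined up to $C^\times$, and $\doteq$ denotes equality up to $C^\times$.

The Taft algebra $H_n(\lambda)$, for $\lambda$ a primitive $n$th root of unity, has generators $g,x$ with $g^n=1$, $x^n=0$, $xg=\lambda gx$. Here $g$ is grouplike and $\Delta x=x\otimes1+g\otimes x$.

### Previous results

*Semisimple Hopf algebras.* Gaddis, Kirkman and Moore [GKM] computed discriminants of certain skew group algebras. Zhu [Zh] proved $d(A\#H/A^H)\doteq d(A/A^H)^{m}$ for semisimple reflection Hopf algebras with $A^H$ central, deducing it from a formula for Hopf–Galois extensions. This identity fails for Taft algebras.

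*Non-semisimple Hopf algebras.* The best results I know are the two main theorems of Gaddis, Won and Yee [GWY].

* Let $A=\Bbbk\langle u,v\rangle/(uv-\mu vu-\kappa)$, with $\kappa\in\{0,1\}$ and $\mu$ of order $n>1$. If $H_n(\lambda)$ acts linearly and inner faithfully, then, up to exchanging $u$ and $v$,
$$d\big(A\#H_n(\lambda)/\Bbbk[u^n,v^n]\big)\doteq u^{2n^4(n-1)}.$$
The proof uses Poisson geometry, following [NTY].
* If $H=H_n(\lambda)$ acts inner faithfully on a domain $R$, and no nontrivial power of $g$ is X-inner on $\ker x$, then $Z(R\#H)=Z(R)\cap R^H$.

Gaddis [Ga] later gave primeness criteria for smash products with bosonized quantum linear spaces.

### New results

Put
$$\delta=\det\big(\operatorname{tr}(\Lambda\cdot(z_iz_j))\big)_{1\le i,j\le r}.$$
Let $\chi$ be the character of the left regular representation of $H$. For $h\in H$ and a finite-dimensional $H$-module $(M,\rho_M)$, define
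$$\Gamma(h)_{ij}=\sum\chi(h_2)\operatorname{Tr}_C\big(a\mapsto z_iz_j(h_1\cdot a)\big),\qquad \delta_M=\det\Big(\sum\Gamma(\Lambda_1)\otimes\rho_M(S\Lambda_2)\Big).$$
Recall that $H$ has the *Chevalley property* if its Jacobson radical is a Hopf ideal.

**Theorem A.**

1. For all $H,A,C$ as above,
$$d(A\#H/C)\doteq\prod_{M\text{ simple}}\delta_M^{[H:M]},$$
where $[H:M]$ is the composition multiplicity. For the trivial module, $\delta_\Bbbk=\delta$.
2. If $H$ has the Chevalley property, or if $A\#H$ is prime, then
$$d(A\#H/C)\doteq\delta^{\dim H}.$$

No grading, linearity or inner faithfulness is assumed. For semisimple $H$, the trace is $H$-invariant and $\varepsilon(\Lambda)\ne0$, so $\delta\doteq d(A/C)$. Section 3.1 recovers the formula of [GWY] in a few lines. Example 2.3 shows that the hypothesis in (2) cannot be dropped.

For an explicit case in arbitrary rank, let $q$ have odd order $\ell\ge3$. Let $A=\mathcal O_q(M_N)$, with generators $y_{ij}$, and let $C=\Bbbk[y_{ij}^\ell]$. For $J\subseteq\{1,\dots,N-1\}$, let $H_J\subseteq u_q(\mathfrak{sl}_N)$ be generated by $E_j,K_j$ for $j\in J$, acting on row indices. Let $w_J$ be the longest element of $\langle s_j:j\in J\rangle\subseteq S_N$. Write $D_{I,L}$ for the minor of the commutative matrix $(y_{ij}^\ell)$ with rows $I$ and columns $L$. Put $L_k=\{1,\dots,k\}$ and $I_k=\{N-k+1,\dots,N\}$.

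**Theorem B.**
$$d(\mathcal O_q(M_N)\#H_J/C)\doteq\Big(\prod_{k=1}^{N-1}D_{w_JI_k,\,L_k}\ \prod_{k=1}^{N}D_{L_k,\,I_k}\Big)^{(\ell-1)\ell^{N^2-1}\dim H_J}.$$

The case $J=\emptyset$ is due to Nguyen, Trampel and Yakimov [NTY]. For $|J|=1$, $H_J$ is a Taft algebra. For the full set $J$, it is the small quantum Borel algebra.

Next let $H=\mathfrak B\#\Bbbk G$, where $G$ is any finite group and $\mathfrak B=\mathfrak B(V)$ is a finite-dimensional Nichols algebra over $G$. Let $t$ span the top degree of $\mathfrak B$.

**Theorem C.** Let $R$ be an $H$-module algebra that is a domain, with $t\cdot R\ne0$. Put $R_0=\{a\in R:V\cdot a=0\}$ and $Z_0=Z(R)\cap R^H$.

1. There is an injective $Z_0$-algebra map $\Phi:Z(R\#H)\to Z(R_0\#\Bbbk G)$.
2. If $Z(R_0\#\Bbbk G)\subseteq R_0$, then $Z(R\#H)=Z_0$.
3. If $R$ is a finite $Z_0$-module, then $\Phi$ becomes bijective over $\operatorname{Frac}Z_0$, and the converse of (2) holds.

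For Taft algebras, $t\cdot R\neq0$ follows from inner faithfulness (Section 3.1), and the hypothesis of (2) follows from the X-innerness hypothesis of [GWY]. So Theorem C contains their center theorem.

Finally, [GWY] asks two questions. Is $Z(A\#H_n(\lambda))\subseteq A$ for the quantum plane when the order of $\mu$ properly divides $n$? What is the full automorphism group of $\Bbbk_{-1}[u,v]\#H_2(-1)$? They determine the subgroup $\operatorname{rAut}$ of *restricted* automorphisms, those sending $g$ to $\pm g$ and $x$ into $\Bbbk^\times x$.

**Theorem D.**

1. Let $\mu$ have order $e$ dividing $n$. Let $H_n(\lambda)$ act on $A=\Bbbk_\mu[u,v]$ by
$$g\cdot u=\mu u,\quad g\cdot v=\lambda\mu v,\quad x\cdot u=0,\quad x\cdot v=u.\tag{1}$$
Then $Z(A\#H_n(\lambda))\cong\Bbbk[X,Y,\zeta]/(\zeta^{n/e}-X^{n/e})$, with $X=u^e$ and $Y=v^n$. The center lies in $A$ if and only if $e=n$.
2. For $B=\Bbbk_{-1}[u,v]\#H_2(-1)$, we have $\operatorname{Aut}B=\operatorname{Inn}B\cdot\operatorname{rAut}B$. Restriction to the center $\Bbbk[X,Y]$ gives an exact sequence
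$$1\to(\mathbb Z/2)\wr(\mathbb Z/2)\to\operatorname{Out}B\to\mathcal T\to1.$$
Here $\mathcal T$ consists of the maps $X\mapsto\alpha X$, $Y\mapsto\beta Y+Xf(X)$, with $\alpha,\beta\in\Bbbk^\times$ and $f\in\Bbbk[X]$.

## 2. Proof of Theorem A

Let $B=A\#H$, and let $T$ be its regular trace over $C$. In $B$ we have
$$ha=\sum(h_1\cdot a)h_2,\qquad ah=\sum h_2\,(S^{-1}(h_1)\cdot a).\tag{2}$$
Thus multiplication identifies both $A\otimes H$ and $H\otimes A$ with $B$, and $A^H$ commutes with $H$. Up to a unit, the discriminant may be computed by pairing any two $C$-bases under $T$.

By the Larson–Sweedler theorem [Ra, Ch. 10], the tensor $\Delta\Lambda\in H\otimes H$ has rank $m$. Evaluating $\sum h_1\Lambda_1\otimes S(h_2\Lambda_2)h_3$ in two ways gives
$$\sum h\Lambda_1\otimes S(\Lambda_2)=\sum\Lambda_1\otimes S(\Lambda_2)h.\tag{3}$$
Write $\tau(a)=\operatorname{tr}(\Lambda\cdot a)$.

**Lemma 2.1.** We have $T(z_iz_jh)=\Gamma(h)_{ij}$ and $T(a\Lambda)=T(\Lambda a)=\tau(a)$.

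*Proof.* Left multiplication by $ah$ on $A\otimes H$ sends $b\otimes k$ to $\sum a(h_1\cdot b)\otimes h_2k$. Taking traces gives the first formula.

Left multiplication by $\Lambda a$ maps $B$ into $\Lambda B=\Lambda A$. This is a $C$-direct summand of $B$ isomorphic to $A$. By (2), $\Lambda a\Lambda=(\Lambda\cdot a)\Lambda$. Since $\Lambda\cdot a\in A^H$, it follows that
$$(\Lambda a)(\Lambda b)=\Lambda\,(\Lambda\cdot a)\,b\qquad(b\in A).$$
So the trace is $\operatorname{tr}(\Lambda\cdot a)$. ∎

### The general formula

Since $\Delta\Lambda$ has full rank, there is $\beta\in H^*$ with $\sum\Lambda_1\beta(S\Lambda_2)=1$. By (3),
$$h=\sum\Lambda_1\,\beta(S(\Lambda_2)h)\qquad(h\in H).$$
In particular, the form $(k,h)\mapsto\beta(kh)$ is nondegenerate. Choose bases $(k^q)$ and $(h^p)$ dual under this form. Then $\beta(yk^qh^p)$ is the $(p,q)$ entry of left multiplication by $y\in H$ in the basis $(k^q)$.

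Pair the bases $(h^pz_i)$ and $(z_jk^q)$ of $B$:
$$T(h^pz_iz_jk^q)=\Gamma(k^qh^p)_{ij}=\sum\Gamma(\Lambda_1)_{ij}\,\beta\big(S(\Lambda_2)k^qh^p\big).$$
Hence $d(B/C)\doteq\delta_H$, where $H$ is the regular module. A composition series of $H$ makes the matrix defining $\delta_H$ block triangular, which gives the product formula. Finally, $\delta_\Bbbk=\det\Gamma(\Lambda)=\delta$ by Lemma 2.1. This proves part 1.

### The Chevalley case

Let $\bar H=H/\operatorname{rad}H$, a semisimple Hopf algebra. By the Larson–Radford theorem it is involutory, so its regular character $\bar\chi$ is a two-sided integral of $\bar H^*\subseteq H^*$ (see [Ra]). The character $\chi$ also lies in $\bar H^*$.

The $H$-module $H\otimes\bar H$ is free of rank $\dim\bar H$. Therefore
$$(\dim\bar H)\,\chi=\chi\bar\chi=\chi(1)\,\bar\chi.$$
It follows that $\chi f=f(1)\chi$ for every $f\in\bar H^*$. By the definition of $\Gamma$,
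$$\sum\Gamma(\Lambda_1)f(\Lambda_2)=f(1)\,\Gamma(\Lambda).$$
If $M$ is simple, the matrix entries of $\rho_M\circ S$ lie in $\bar H^*$. So the matrix defining $\delta_M$ is $\Gamma(\Lambda)\otimes\operatorname{id}_M$, and $\delta_M=\delta^{\dim M}$. Part 1 now gives $d(B/C)\doteq\delta^m$.

### The prime case

Now $C$ is a domain, with fraction field $K$, and $B_K=B\otimes_CK$ is simple artinian. The left ideal $B_K\Lambda=A_K\Lambda$ has dimension $r$, so $B_K\cong(B_K\Lambda)^{\oplus m}$ as left modules. Every module map $B_K\Lambda\to B_K$ is a right multiplication, and $\Lambda B_K=\Lambda A_K$. Hence there are $y_1,\dots,y_m\in A_K$ such that $(z_i\Lambda y_p)$ is a $K$-basis of $B_K$.

Choose new bases $(k^q)$, $(h^q)$ of $H$ with $\Delta\Lambda=\sum_qk^q\otimes h^q$, and set $\psi_{pq}=k^q\cdot y_p$. Define $K$-linear operators on $A_K^m$ by
$$\mathsf R(a)_q=\sum_pa_p\psi_{pq},\qquad \mathsf L(b)_p=\sum_q\psi_{pq}b_q.$$
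Since $\Lambda y_p=\sum_q\psi_{pq}h^q$, the change of basis from $(z_ih^p)$ to $(z_i\Lambda y_p)$ has determinant $\det\mathsf R\neq0$.

Let $\alpha$ be the character of $H$ defined by $\Lambda h=\alpha(h)\Lambda$. The map $h\mapsto\hat h=\sum\alpha(h_2)S^{-1}(h_1)$ is bijective, and (2) gives $\Lambda yh=\Lambda(\hat h\cdot y)$ for $y\in A_K$. Let $(l^q)$ be the basis of $H$ with $\widehat{l^q}=k^q$. By Lemma 2.1,
$$T(z_i\Lambda y_p\,l^qz_j)=T(\Lambda\psi_{pq}z_jz_i)=\tau(\psi_{pq}z_jz_i).$$
Let $d$ be the discriminant computed from the $C$-bases $(z_ih^p)$ and $(l^qz_j)$. Taking determinants gives
$$d\cdot\det\mathsf R=\delta^m\det\mathsf L.$$

Since $B_K$ is semisimple of characteristic zero, $d\ne0$. Hence $\delta\neq0$, and the pairing $\langle a,b\rangle=\sum_p\tau(a_pb_p)$ on $A_K^m$ is nondegenerate. It satisfies $\langle\mathsf Ra,b\rangle=\langle a,\mathsf Lb\rangle$. Therefore $\det\mathsf R=\det\mathsf L$, and $d=\delta^m$. This completes the proof of Theorem A. ∎

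In characteristic zero, a finite-dimensional algebra is semisimple exactly when its trace form is nondegenerate. This gives the following consequence.

**Corollary 2.2.** Under either hypothesis of Theorem A(2), the fiber $B/\mathfrak mB$ at a maximal ideal $\mathfrak m\subset C$ is semisimple if and only if $\delta\notin\mathfrak m$. If $C=Z(B)$, the Azumaya locus of $B$ is $\{\delta\ne0\}$.

**Example 2.3.** Let $H$ be the $8$-dimensional Hopf algebra with $g^4=1$, $xg=-gx$, $x^2=g^2-1$, and the same coproduct formulas as the Taft algebra. It acts on $A=\Bbbk[y]$ by $g\cdot y=-y$, $x\cdot y=1$, fixing $C=\Bbbk[y^2]$.

The central element $g^2$ splits $B$ as $B_+\times B_-$, where $B_\pm=Q_\pm\oplus Q_\pm g$. Here $Q_\pm$ is the Clifford algebra over $C$ on $x,y$ with $xy+yx=1$ and $x^2=a_\pm$, where $a_+=0$ and $a_-=-2$. The basis $1,xy,x,y$ gives $d(Q_\pm/C)\doteq(1-4a_\pm y^2)^2$. Also $d(B_\pm/C)\doteq d(Q_\pm/C)^2$. Thus
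$$d(B/C)\doteq(1+8y^2)^4,$$
which is not an eighth power in $C$.

## 3. Explicit discriminants

### 3.1. Bosonizations

Let $H=\mathfrak B\#\Bbbk G$, where $\mathfrak B=\bigoplus_{i=0}^\nu\mathfrak B_i$ is a finite-dimensional Nichols algebra. Put $H_i=\mathfrak B_i\,\Bbbk G$. We use these standard facts [AS, HS].

* **(N1)** $\mathfrak B$ is generated by $V=\mathfrak B_1=\bigoplus_{g\in G}V_g$. We have $hV_gh^{-1}=V_{hgh^{-1}}$ for $h\in G$, and $\Delta x=x\otimes1+g\otimes x$ for $x\in V_g$.
* **(N2)** $\mathfrak B_\nu=\Bbbk t$, and multiplication $\mathfrak B_i\times\mathfrak B_{\nu-i}\to\Bbbk t$ is a perfect pairing.
* **(N3)** $\Delta(\mathfrak B_d)\subseteq\bigoplus_iH_i\otimes\mathfrak B_{d-i}$. For $d\geq1$, the component $\Delta_{1,d-1}$ is injective. Its values are sums of terms $xg\otimes b$, with $x\in V$ and $b\in\mathfrak B_{d-1}$ of $G$-degree $g$.
* **(N4)** If $0\ne x\in V_g$, then $gxg^{-1}\ne x$. (Otherwise $x$ would generate a polynomial ring.)

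The radical $\bigoplus_{i>0}H_i$ is a Hopf ideal, and we may take $\Lambda=(\sum_gg)t$. Since $\operatorname{tr}$ is $G$-invariant, Theorem A becomes
$$d(A\#H/C)\doteq\det\big(\operatorname{tr}(t\cdot(z_iz_j))\big)^{\dim H}.\tag{4}$$

For the Taft algebra, $t=x^{n-1}$. Suppose $x^2\cdot y=0$. The formula $\Delta x^j=\sum_i\binom ji_\lambda g^ix^{j-i}\otimes x^i$ gives, by induction,
$$x^{j+1}\cdot y^j=0,\qquad x^j\cdot y^j=[j]_\lambda\,(g^{j-1}x\cdot y)\,(x^{j-1}\cdot y^{j-1}),\tag{5}$$
where $[j]_\lambda=1+\lambda+\dots+\lambda^{j-1}$. For an inner faithful action, $x$ acts as a nonzero nilpotent operator, so we can choose such a $y$ with $x\cdot y\ne0$. In a domain, (5) then gives $t\cdot y^{n-1}\ne0$.

To recover the formula of [GWY], take the action (1) and pair the bases $(u^iv^j)$ and $(v^{j'}u^{i'})$, with all exponents less than $n$. By (5), the matrix in (4) is block anti-triangular. Up to scalars, each of its $n$ antidiagonal blocks has determinant
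$$\det\big(\operatorname{tr}(u^{i+i'+n-1})\big)\doteq u^{2n(n-1)}.$$
Indeed, $\operatorname{tr}(u^a)$ is $n^2u^a$ if $n\mid a$ and is zero otherwise. So (4) gives $u^{2n^4(n-1)}$.

### 3.2. A norm formula

Let $\operatorname{Nm}(a)\in C$ be the determinant of right multiplication by $a$ on $A$. The next result builds on the description of the discriminant of a Frobenius algebra as the norm of its different, used in [Zh].

**Proposition 3.1.** Let $A$ be a graded domain with $\Bbbk$-basis $\{y_1^{i_1}\cdots y_s^{i_s}\}$, where each $y_i$ has degree one and each $y_i^\ell$ is central. Put $C=\Bbbk[y_1^\ell,\dots,y_s^\ell]$. Suppose $P\in A$ is normal and homogeneous of degree $s$, and $P^\ell$ is a squarefree element of $C$. If $H=\mathfrak B\#\Bbbk G$ acts on $A$, preserving degrees and with $C\subseteq A^H$, then
$$d(A\#H/C)\doteq\operatorname{Nm}(t\cdot P^{\ell-1})^{\dim H}.$$

For a quantum affine space whose parameters are $\ell$th roots of unity, one can take $P=y_1\cdots y_s$.

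*Proof.* Let the $z_i$ be the ordered monomials with all exponents less than $\ell$. Since $P$ is normal, $aP$ is nilpotent modulo $P^\ell$ for every $a\in A$. Since $C/(P^\ell)$ is reduced, $P^\ell$ divides $\operatorname{tr}(aP)$. So
$$\phi(a)=\operatorname{tr}(aP)/P^\ell$$
defines a $C$-linear map $A\to C$ of degree $-s(\ell-1)$. It satisfies $\operatorname{tr}(a)=\phi(a\omega)$, where $\omega=P^{\ell-1}$.

The $z_i$ have average degree $s(\ell-1)/2$, so $\det(\phi(z_iz_j))$ has degree zero. It divides $d(A/C)$, which is nonzero because $A$ is a domain of characteristic zero. Hence $\det(\phi(z_iz_j))\in\Bbbk^\times$.

Exactly one $z_i$ has degree $s(\ell-1)$, and the others have smaller degree. So the $C$-linear maps $A\to C$ of degree $-s(\ell-1)$ form a one-dimensional space. Consequently $\phi(h\cdot a)=\eta(h)\phi(a)$ for a character $\eta$ of $H$. For $g\in G$, invariance of the trace gives
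$$\phi\big((g\cdot a)(g\cdot\omega)\big)=\eta(g)\operatorname{tr}(a)=\eta(g)\,\phi\big((g\cdot a)\omega\big).$$
Thus $g\cdot\omega=\eta(g)\omega$.

The identity $(h\cdot a)b=\sum h_1\cdot\big(a\,(S(h_2)\cdot b)\big)$ gives
$$\tau(a)=\phi\big(a\,(\Lambda'\cdot\omega)\big),\qquad \Lambda'=\sum\eta(\Lambda_1)S(\Lambda_2).$$
Here $\Lambda'\ne0$ because $\Delta\Lambda$ has full rank, and $\Lambda'h=\eta(h)\Lambda'$ by (3). The character $\eta$ vanishes on $V$, whose elements are nilpotent. By (N2), $\Lambda'$ lies in $t\,\Bbbk G$, and so it is a nonzero multiple of $t\sum_g\eta(g)^{-1}g$.

Hence $\Lambda'\cdot\omega$ equals $t\cdot\omega$ up to a nonzero scalar, and $\delta\doteq\operatorname{Nm}(t\cdot\omega)$. Apply Theorem A. ∎

### 3.3. Proof of Theorem B

Each $2\times2$ submatrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $(y_{ij})$ satisfies
$$ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-da=(q-q^{-1})bc.$$
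Write $[I|L]$ for a quantum minor. We use the following standard facts. See [PW] for (Q1) and (Q2), [AS, Lu2] for (Q3), and [An, Lu1] for (Q4).

* **(Q1)** $A$ is a domain with a basis of ordered monomials. The $y_{ij}^\ell$ are central, and $[I|L]^\ell=D_{I,L}$. The minors $[I_k|L_k]$ and $[L_k|I_k]$ commute with every quantum minor up to a power of $q$.
* **(Q2)** Lusztig's divided power algebra of $\mathfrak{sl}_N$ acts on row indices, with $\Delta E_j=E_j\otimes1+K_j\otimes E_j$, and the small quantum group fixes $C$. The minor $[I|L]$ has weight $\sum_{i\in I}\epsilon_i$. The element $E_j$ sends it to a nonzero multiple of $[s_jI|L]$ if $j+1\in I$ and $j\notin I$, and kills it otherwise. The same holds for $F_j$ with $j$ and $j+1$ exchanged. Higher divided powers kill all minors.
* **(Q3)** The $E_j$ with $j\in J$ generate a finite-dimensional Nichols algebra $\mathfrak B_J$, and $H_J$ is its bosonization. Its top element $t$ has weight $2(\ell-1)\rho_J$, where $\rho_J$ is half the sum of the positive roots for $J$.
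* **(Q4)** Let $U_J$ be the divided power algebra for $J$. A finite-dimensional type 1 $U_J$-module generated by a nonzero lowest weight vector of weight $-(\ell-1)\rho_J$ is the Steinberg module. It is free over $\mathfrak B_J$ on that vector.

Put
$$P_-=\prod_{k=1}^{N-1}[I_k|L_k],\qquad P_+=\prod_{k=1}^{N}[L_k|I_k],\qquad P_J=\prod_{k=1}^{N-1}[w_JI_k|L_k].$$
The element $P=P_-P_+$ is normal of degree $N^2$. Up to a scalar, $P^\ell$ is a product of distinct minors of a generic matrix, so it is squarefree. Thus Proposition 3.1 applies. Every $E_j$ kills $P_+$, so
$$t\cdot P^{\ell-1}\doteq(t\cdot P_-^{\ell-1})\,P_+^{\ell-1}.$$

By (Q2), $P_-^{\ell-1}$ is a lowest weight vector for $U_J$ of weight $-(\ell-1)\rho_J$. Let $M$ be the $U_J$-module it generates. By (Q3) and (Q4), $t\cdot P_-^{\ell-1}$ is nonzero and spans the weight space of $M$ of weight $(\ell-1)\rho_J$.

The nonzero element $P_J^{\ell-1}$ has this same weight. We check that it lies in $M$. Suppose $Q$ is a product of minors whose weights pair with $\alpha_j^\vee$ to $0$ or $-1$, and that exactly $a$ of them give $-1$. By (Q2) and the coproduct formula for divided powers, $E_j^{(a)}\cdot Q$ is a nonzero multiple of the product obtained by applying $s_j$ to every row set. The factors of $P_-^{\ell-1}$ have antidominant weights, so this applies at each step of a reduced word for $w_J$. Hence $P_J^{\ell-1}\in M$, and
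$$t\cdot P^{\ell-1}\doteq P_J^{\ell-1}P_+^{\ell-1}.$$

Finally, $\operatorname{Nm}([I|L])^\ell=\operatorname{Nm}(D_{I,L})=D_{I,L}^{\ell^{N^2}}$, so $\operatorname{Nm}([I|L])\doteq D_{I,L}^{\ell^{N^2-1}}$. Proposition 3.1 gives the theorem. ∎

## 4. Centers

### Proof of Theorem C

Let $\mathcal E=R\mathfrak B$. By (N1) it is a subalgebra of $R\#H$, stable under conjugation by $G$, and $R\#H=\bigoplus_g\mathcal Eg$. It acts on $R$ by right $R_0$-linear maps. Fix $y\in R$ with $t\cdot y\ne0$.

**Step 1: each $\mathcal Eg$ acts faithfully on $R$.** It suffices to treat $g=1$. Write a nonzero element of $\mathcal E$ as $z=\sum a_pb_p$, where $(b_p)$ is a graded basis of $\mathfrak B$. Choose $b_p$ of least degree $d$ with $a_p\ne0$. By (N2), there is $b'\in\mathfrak B_{\nu-d}$ with $b_pb'=t$ and $bb'=0$ for every other basis element $b$ of degree at least $d$. Then
$$z\cdot(b'\cdot y)=a_p\,(t\cdot y)\ne0.$$

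**Step 2: the map $\Phi$.** Let $z=\sum z_g$ be central, with $z_g\in\mathcal Eg$. Each $z_g$ commutes with $\mathcal E$, and $hz_gh^{-1}=z_{hgh^{-1}}$ for $h\in G$. Put $r_g=z_g\cdot1$.

Commutation with $V$ gives $r_g\in R_0$. Commutation with $R$ gives $z_g\cdot a=ar_g$ for all $a\in R$. For $w\in R_0$, right $R_0$-linearity of $\mathcal E$ gives $z_g\cdot w=r_g(g\cdot w)$. Therefore
$$wr_g=r_g(g\cdot w),\qquad h\cdot r_g=r_{hgh^{-1}}\qquad(w\in R_0,\ h\in G).\tag{6}$$
These conditions say exactly that $\Phi(z):=\sum r_gg$ is central in $R_0\#\Bbbk G$. The map $\Phi$ is multiplicative because $z_gz'_h\cdot1=r_g(g\cdot r'_h)$. It is injective by Step 1, since $r_g$ determines the action of $z_g$. This proves part 1.

**Step 3: a central element $z$ lying in $\mathcal E$ lies in $Z_0$.** Suppose
$$z=c+z^{(d)}+z^{(d+1)}+\cdots,$$
with $c\in R$, $z^{(i)}\in R\mathfrak B_i$, $d\ge1$ and $z^{(d)}\ne0$. By Step 2, $c=z\cdot1\in R^H$. Choose a basis $(x_i)$ of $V$ with $x_i\in V_{g_i}$ and $g_ix_ig_i^{-1}=\kappa_ix_i$. By (N4), $\kappa_i\ne1$.

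*Suppose $d\ge2$.* Write $z^{(d)}=\sum a_pb_p$ in a basis of $\mathfrak B_d$. Choose a basis $(b'_j)$ of $\mathfrak B_{d-1}$ with $b'_j$ of $G$-degree $\gamma_j$. Write
$$\Delta_{1,d-1}(b_p)=\sum_{i,j}c_p^{ij}\,x_i\gamma_j\otimes b'_j,\qquad c_p^{ij}\in\Bbbk.$$
If $a\in R$ satisfies $\mathfrak B_2\cdot a=0$, then $H_i\cdot a=0$ for $i\ge2$. The coefficient of $b'_j$ in $za-az=0$ is therefore
$$\sum_{p,i}c_p^{ij}\,a_p\,(x_i\gamma_j\cdot a)=0.$$
Fix $i$ and $j$. Choose $b''\in\mathfrak B_{\nu-1}$ with $x_ib''=t$ and $x_{i'}b''=0$ for $i'\neq i$. Taking $a=\gamma_j^{-1}b''\cdot y$ and cancelling $t\cdot y$ gives $\sum_pc_p^{ij}a_p=0$. By the injectivity in (N3), every $a_p$ is zero, a contradiction.

*Suppose $d=1$.* Write $z^{(1)}=\sum a_ix_i$. Compare degree-one terms in the commutation of $z$ with $V$, with $w\in R_0$, and with $g_i$. This gives, respectively,
$$a_i\in R_0,\qquad wa_i=a_i(g_i\cdot w),\qquad g_i\cdot a_i=\kappa_i^{-1}a_i.$$
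Taking $w=a_i$ gives $(1-\kappa_i^{-1})a_i^2=0$. So every $a_i$ is zero, again a contradiction.

Thus $z=c\in Z_0$. If $Z(R_0\#\Bbbk G)\subseteq R_0$, then Steps 1 and 2 show that every central element lies in $\mathcal E$. This proves part 2.

**Step 4: the finite case.** Let $K=\operatorname{Frac}Z_0$, $D=R\otimes_{Z_0}K$ and $D_0=R_0\otimes_{Z_0}K$. Then $D$ is a finite-dimensional division algebra over $K$. It is a faithful simple $\mathcal E_K$-module, and its endomorphisms are the right multiplications by $D_0$. By the density theorem, $\mathcal E_K=\operatorname{End}(D_{D_0})$.

Let $\sum r_gg$ be central in $D_0\#\Bbbk G$. By (6), the map $a\mapsto(g^{-1}\cdot a)r_g$ is right $D_0$-linear. Hence some $z_g\in\mathcal E_Kg$ acts on $D$ as right multiplication by $r_g$. By Step 1 and (6), $z_g$ commutes with $\mathcal E_K$ and $hz_gh^{-1}=z_{hgh^{-1}}$. So $\sum z_g$ is central and maps to $\sum r_gg$.

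All the algebras involved are torsion-free over $Z_0$, so taking centers commutes with this localization. Thus $\Phi\otimes K$ is bijective. If $Z(R\#H)=Z_0$, it follows that $Z(R_0\#\Bbbk G)\subseteq K\cap(R_0\#\Bbbk G)\subseteq R_0$. ∎

### Proof of Theorem D(1)

The action satisfies $x\cdot u^iv^j=\mu^i[j]_\lambda u^{i+1}v^{j-1}$. So, with $R=A$,
$$R_0=\Bbbk[u,v^n],\qquad Z_0=\Bbbk[u^e,v^n],\qquad Z(R_0\#\Bbbk G)=Z_0[g^e].$$
Put
$$w=u+(\lambda-1)\mu\,vx,\qquad \zeta=w^eg^{-e}.$$
Then $w\cdot u^iv^j=\lambda^ju^{i+1}v^j$, so $\zeta$ acts on $A$ as multiplication by $u^e$. By Step 1, $\zeta$ is central and $\zeta^{n/e}=u^n$. Also $\Phi(\zeta)=u^eg^{-e}$. By Theorem C, every central element is uniquely of the form $\sum_{j<n/e}c_j\zeta^j$ with $c_j\in K=\operatorname{Frac}Z_0$.

For $i<n$, the element $w^i\in\bigoplus_aAx^a$ has constant coefficient $u^i$, and its coefficient of $x^i$ is a nonzero scalar multiple of $v^i$. The terms $c_j\zeta^j$ involve different powers of $g$, so each lies in $A\#H$. Therefore $c_ju^n$ and $c_jv^n$ lie in $A\cap K=Z_0$. Since $u^n$ and $v^n$ are coprime in $Z_0$, we get $c_j\in Z_0$. Hence the center is $\bigoplus_{j<n/e}Z_0\zeta^j$. ∎

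## 5. Proof of Theorem D(2)

Let $B=\Bbbk_{-1}[u,v]\#H_2(-1)$. Its center is $C=\Bbbk[X,Y]$, where $X=u^2$ and $Y=v^2$. Put $K=\operatorname{Frac}C$, $\mathbb M=M_2(C)$, and
$$\theta=\begin{pmatrix}0&Y\\1&0\end{pmatrix},\qquad \epsilon=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

**A matrix model.** In the $C$-basis $1,v,u,uv$ of $\Bbbk_{-1}[u,v]$, the generators act by the block matrices
$$g=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad v=\begin{pmatrix}\theta&0\\0&-\theta\end{pmatrix},\quad u=\begin{pmatrix}0&X\\1&0\end{pmatrix},\quad x=\begin{pmatrix}0&-X\epsilon\\\epsilon&0\end{pmatrix}.$$
The elements $1,\theta,\epsilon,\theta\epsilon$ form a $C$-basis of $\mathbb M$. Evaluating the $C$-basis $v^au^bx^c(1\pm g)/2$ of $B$, with $a,b,c\in\{0,1\}$, shows that the action is faithful and that
$$B=\begin{pmatrix}C[\theta]+X\mathbb M&X\mathbb M\\\mathbb M&C[\theta]+X\mathbb M\end{pmatrix}\subset\Omega:=\begin{pmatrix}\mathbb M&X\mathbb M\\\mathbb M&\mathbb M\end{pmatrix}.$$
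Let $\mathfrak n=u\Omega=\Omega u$. Then $\mathfrak n^3\subseteq XB\subseteq\mathfrak n\subseteq B$, and
$$\bar B:=B/\mathfrak n=\Bbbk[\theta]\times\Bbbk[\theta]\ \subset\ \Omega/\mathfrak n=M_2(\Bbbk[Y])\times M_2(\Bbbk[Y]).$$
Since $\bar B$ is reduced, $\mathfrak n$ is the set of elements of $B$ that are nilpotent modulo $XB$.

**The action on the center.** An automorphism $\varphi$ of $B$ preserves $C$ and extends to $B_K=M_4(K)$. It preserves the discriminant $X^{16}$ up to a scalar. So $\varphi(X)=\alpha X$, and consequently $\varphi(Y)=\beta Y+f_0(X)$ with $\alpha,\beta\in\Bbbk^\times$.

It follows that $\varphi$ preserves $\mathfrak n$ and its left order $\{z\in M_4(K):z\mathfrak n\subseteq\mathfrak n\}=\Omega$. The induced automorphism of $\bar B$ preserves $d(\bar B/\Bbbk[Y])\doteq Y^2$, so $f_0(0)=0$. Thus $\varphi|_C\in\mathcal T$.

Conversely, for $\xi,b\in\Bbbk^\times$ and $f\in\Bbbk[X]$, there is a restricted automorphism
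$$g\mapsto g,\qquad x\mapsto\xi x,\qquad u\mapsto\xi bu,\qquad v\mapsto bv+f(X)ux.$$
These are among the automorphisms of even type in [GWY]. They induce $X\mapsto\xi^2b^2X$ and $Y\mapsto b^2Y+bXf(X)$, so they realize all of $\mathcal T$.

**The action on $\bar B$.** Automorphisms fixing $C$ act on $\bar B$ through
$$\operatorname{Aut}_{\Bbbk[Y]}(\bar B)=(\mathbb Z/2)\wr(\mathbb Z/2).$$
Restricted automorphisms fixing $C$ already realize this whole group. Indeed, conjugation by $u$ exchanges the two factors of $\bar B$ and sends $(g,x)$ to $(-g,-x)$. Conjugation by $\operatorname{diag}(1,\sqrt{-1}\,\sigma)$ negates $\theta$ in the second factor only and sends $(g,x)$ to $(g,\sqrt{-1}\,x)$.

Inner automorphisms act trivially on $C$ and on the commutative ring $\bar B$. It remains to prove the converse.

**Automorphisms trivial on $C$ and $\bar B$ are inner.** Such a $\varphi$ preserves each factor of $\Omega/\mathfrak n$. Hence it preserves
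$$\mathfrak p=\begin{pmatrix}\mathbb M&X\mathbb M\\\mathbb M&X\mathbb M\end{pmatrix}=M_4(C)\operatorname{diag}(1,1,X,X)$$
and its left order $M_4(C)$. Since $\operatorname{Pic}C=0$, every $C$-algebra automorphism of $M_4(C)$ is inner. So $\varphi$ is conjugation by some $p\in GL_4(C)$.

Modulo $X$, the common kernel of $\mathfrak p$ is the span of the last two basis vectors. Both $p$ and $p^{-1}$ preserve this span, so they lie in $\Omega$. Since $\varphi$ is trivial on $\bar B$, their diagonal blocks commute with $\theta$ modulo $X$. The centralizer of $\theta$ in $M_2(\Bbbk[Y])$ is $\Bbbk[\theta]$. Hence $p^{\pm1}\in B$, and $\varphi$ is inner.

This proves the exact sequence and the equality $\operatorname{Aut}B=\operatorname{Inn}B\cdot\operatorname{rAut}B$. ∎

## References

[An] H. H. Andersen, *The strong linkage principle for quantum groups at roots of 1*, J. Algebra 260 (2003).

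[AS] N. Andruskiewitsch and H.-J. Schneider, *Pointed Hopf algebras*, in New Directions in Hopf Algebras, MSRI Publ. 43, 2002.

[Ga] J. Gaddis, *Prime and semiprime quantum linear space smash products*, arXiv:1809.10713.

[GKM] J. Gaddis, E. Kirkman and W. F. Moore, *On the discriminant of twisted tensor products*, J. Algebra 477 (2017).

[GWY] J. Gaddis, R. Won and D. Yee, *Discriminants of Taft algebra smash products and applications*, Algebr. Represent. Theory 22 (2019); arXiv:1707.02822.

[HS] I. Heckenberger and H.-J. Schneider, *Hopf Algebras and Root Systems*, Math. Surveys Monogr. 247, AMS, 2020.

[Lu1] G. Lusztig, *Modular representations and quantum groups*, Contemp. Math. 82 (1989).

[Lu2] G. Lusztig, *Finite dimensional Hopf algebras arising from quantized universal enveloping algebras*, J. Amer. Math. Soc. 3 (1990).

[NTY] B. Nguyen, K. Trampel and M. Yakimov, *Noncommutative discriminants via Poisson primes*, Adv. Math. 322 (2017); arXiv:1603.02585.

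[PW] B. Parshall and J.-P. Wang, *Quantum linear groups*, Mem. Amer. Math. Soc. 89 (1991), no. 439.

[Ra] D. E. Radford, *Hopf Algebras*, World Scientific, 2012.

[Zh] R. Zhu, *A note on the discriminant of reflection Hopf algebras*, arXiv:2107.03598.
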